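\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=468pt,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
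\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generic Vector Space Endomorphisms: A Short Proof]{A Short Proof of the Characterization of Generic Vector Space Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a model-complete theory that defines an infinite $K$-vector space $\VV$, and let $T^C_\theta$ be its expansion by an endomorphism of $\VV$ subject to a kernel configuration $C$. Chini characterized the existentially closed models of $T^C_\theta$ and deduced a criterion for the existence of a model companion. We give a short proof of both results, for all $T$ and $C$. The main step is to take a witness to an existential sentence in an extension and to decompose the $K[X]$-module that it generates modulo $\VV$ into cyclic summands.
\end{abstract}

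\maketitle
\tableofcontents

\section{Introduction}

\noindent We give a short proof of Chini's description \cite{Chi25a} of the existentially closed structures obtained by adding an endomorphism to a definable vector space.

A model of a theory is \textit{existentially closed} if it satisfies every existential sentence over itself that holds in some larger model. For an inductive theory, finding a \textit{model companion} amounts to axiomatizing these models. This was done by d'Elbée for fields with a multiplicative endomorphism \cite{dEl25} and for expansions by a predicate for a substructure of a reduct \cite{dEl21}. Chini treats endomorphisms of a vector space definable in an arbitrary model-complete theory, and he allows constraints on the kernels of polynomials in the endomorphism. His characterization underlies later work on definable sets \cite{Chi25b}, reducts \cite{Chi26a}, the antichain tree property \cite{Chi26b}, and the o-minimal case \cite{Chi26c}. In \cite{Chi26a} the axioms are simplified under additional hypotheses on the base theory. We know of no second proof of the general result.

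Let $T$ be a model-complete $L$-theory that $\varnothing$-defines an infinite $K$-vector space $\VV$. A \textit{kernel configuration} $C$ encodes a set of constraints such as $\theta^2 = 2\operatorname{Id}$ or $\Ker(\theta^n) = \Ker(\theta^{n+1})$, and $T^C_\theta$ is the theory of models of $T$ with an endomorphism $\theta$ of $\VV$ that obeys them. Call a formula \textit{large} if it implies no finite disjunction of non-trivial linear dependencies over $\VV$. The following are Theorems 3.32 and 3.39 of \cite{Chi25a}; the remaining terms are defined in Section \ref{sec_char}.

\begin{theoremi}[Theorem \ref{thm_main}] \label{thm_A}
A model $(\mm,\theta)$ of $T^C_\theta$ is existentially closed if and only if:
\begin{enumerate}[(i)]
\item $\VV$ is $C$-image-complete;
\item for every $C$-sequence-system $S$ over $\VV$ and every large $L(M)$-formula $\psi$ bounded by $S$, some solution $\ub \in \VV$ of $S$ satisfies $\psi(\ub, \theta(\ub), \theta^2(\ub), \dots)$.
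\end{enumerate}
\end{theoremi}

\begin{theoremi}[Theorem \ref{thm_companion}] \label{thm_B}
If largeness is definable in families in $T$, then $T^C_\theta$ has a model companion for every kernel configuration $C$.
\end{theoremi}

\noindent The hypothesis of Theorem \ref{thm_B} is condition (H4) of \cite{dEl21}.

The harder direction of Theorem \ref{thm_A} is that (i) and (ii) suffice. In \cite{Chi25a} this is proved by rewriting formulas. One constructs a ring $R_C$ of definable scalars, develops a calculus of transformations between systems of $R_C$-linear equations, and adds linear dependencies one at a time. A computation with the minors of a polynomial matrix and its Smith normal form shows that a pair (rank, degree) drops at each step.

We work with a single witness $\ua$ in an extension. The $K[X]$-module that $\ua$ generates modulo $\VV$ is a direct sum of cyclic modules. Suitable lifts of their generators satisfy a $C$-sequence-system, and this system accounts for all of their linear dependencies over $\VV$ at once. One application of (ii) then gives a module homomorphism that carries $\ua$ to a witness in $\VV$. So the ring $R_C$, the transformations, and the induction are not needed. In the other direction, a presentation and a localization replace the explicit constructions of endomorphisms on bases. The proof consists of Lemma \ref{lem_unnest} and Section \ref{sec_proof}.

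The statements and the notions in them are Chini's, as are Lemma \ref{lem_unnest} and the plan of proving necessity by realizing $\psi$ independently and then extending $\theta$. Our only algebraic input beyond Bézout's identity is the structure theorem for modules over $K[X]$, which is the module form of the Smith normal form that he also uses. The adjustment of lifts in Lemma \ref{lem_key} is the familiar argument for pure subgroups (see \cite{Kap54}). Lemma \ref{lem_local} is a variant of Fitting's decomposition; for a study of such decompositions by localization, see \cite{AS26}. We use no result of \cite{Chi25a}. We also do not reprove its auxiliary results on $R_C$, on transformations, and on generalized systems, which have other uses.

\section{Preliminary Results}

\noindent Fix a field $K$, a model-complete $L$-theory $T$, and $L$-formulas that define an infinite $K$-vector space in each model of $T$. We write $\VV$ for the space in $\mm$ and $\VV'$ for the space in $\mm'$. An extension $\mm \subseteq \mm'$ of models of $T$ is elementary, so $\VV$ is a subspace of $\VV'$. The theory $T_\theta$, in the language $L_\theta = L \cup \{\theta\}$, adds to $T$ that $\theta$ is a linear endomorphism on $\VV$ and takes the value $0$ elsewhere. If $\VV$ consists of tuples, then $\theta$ abbreviates its coordinate functions; this affects only the notation. Underlined letters denote finite tuples. Dimension and linear independence always refer to $K$.

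\subsection{Kernel configurations and modules}

Put $R = K[X]$, and let $\Pp$ be the set of monic irreducible polynomials. By a module we mean an $R$-module. In a model of $T_\theta$, we view $\VV$ as a module with $Xv = \theta(v)$.

\begin{fact}[{\cite[Sections 3.8--3.9]{Jac85}}] \label{fact_structure}
Every finitely generated module is isomorphic to a finite direct sum $\bigoplus_k R/(\xi_k)$, where each $\xi_k$ is $0$ or a positive power of an element of $\Pp$.
\end{fact}

\begin{definition}
A \textbf{kernel configuration} consists of a function $C \colon \Pp \to \NN \cup \{\infty\}$ and a polynomial $\mu_C$, in one of two ways. In the \textbf{transcendental} case, $\mu_C = 0$ and the function is arbitrary. In the \textbf{algebraic} case, $\mu_C$ is monic and non-constant, and $C(f)$ is the multiplicity of $f$ in $\mu_C$. A module $A$ is a \textbf{$C$-module} if:
\begin{enumerate}[(C1)]
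\item $\mu_C A = 0$;
\item whenever $c = C(f) < \infty$ and $a \in A$ satisfies $f^{c+1}a = 0$, we have $f^c a = 0$.
\end{enumerate}
The theory $T^C_\theta$ consists of $T_\theta$ and axioms saying that $\VV$ is a $C$-module.
\end{definition}

\noindent This is the theory $T^C_\theta$ of \cite{Chi25a}: in the transcendental case (C1) is vacuous, and in the algebraic case (C1) implies (C2) because $\gcd(f^{c+1}, \mu_C) = f^c$. By iteration, (C2) says that $f^c$ kills every element that is killed by some power of $f$. Submodules and direct sums of $C$-modules are $C$-modules.

\begin{remark}
Kernel configurations cover every consistent set of equalities between finite sums of finite intersections of kernels \cite[Corollary 2.13]{Chi25a}. Our proof does not need this, but the reason is brief. Intersections and sums of kernels are the kernels of the $\gcd$ and the $\lcm$, so each equality reads $\Ker(\rho) = \Ker(\eta)$. If $\rho\eta \neq 0$, primary decomposition turns it into finitely many conditions $\Ker(f^n) = \Ker(f^{n+1})$. If $\rho \neq 0 = \eta$, it says $\rho\VV = 0$, and we also list its consequences $\Ker(f^n) = \Ker(f^{n+1})$ for $f \in \Pp$ and $n = \ord_f(\rho)$. Let $C(f)$ be the least $n$ listed for $f$, or $\infty$ if there is none. If no equality of the second kind occurs, we have a transcendental configuration. Otherwise $\mu_C = \prod_f f^{C(f)}$ divides each such $\rho$, and by primary decomposition the equalities together amount to $\mu_C\VV = 0$. Consistency forces $\mu_C \neq 1$.
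\end{remark}

\noindent From now on, $C$ is an arbitrary kernel configuration.

\subsection{Large formulas and existential formulas}

\begin{definition}
Let $\mm \models T$. An $L(M)$-formula $\psi(\ux)$, with variables ranging over $\VV$, is \textbf{large} if it implies in $\mm$ no finite disjunction of equations $\sum_i \lambda_i x_i = v$, where $v \in \VV$ and the $\lambda_i \in K$ are not all zero.
\end{definition}

\noindent By compactness, $\psi$ is large if and only if it is realized in some $\mm' \succ \mm$ by a tuple from $\VV'$ that is linearly independent over $\VV$. Since $\VV$ is infinite, we can enlarge $\mm'$ to make $\dim \VV'$ exceed any given cardinal. In particular, dummy variables do not affect largeness.

By model completeness, substituting terms $\theta^i(x)$ into an $L(M)$-formula gives a formula that is existential modulo $T_\theta$. This covers all $R$-linear equations over $\VV$. In the other direction we have the following.

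\begin{lemma} \label{lem_unnest}
Modulo $T_\theta$, every existential $L_\theta(M)$-sentence is equivalent to a sentence $\exists \ux \in \VV : \varphi(\ux, \theta(\ux))$, where $\varphi$ is an $L(M)$-formula.
\end{lemma}
\begin{proof}
Name the subterms that begin with $\theta$ by new variables $y_i$, innermost first. The sentence becomes
\[
\exists \uz\,\uy : \chi(\uz,\uy) \wedge \bigwedge\nolimits_i y_i = \theta(t_i(\uz,\uy)),
\]
where $\chi$ and the terms $t_i$ belong to $L(M)$. Let $\pi$ be the $L$-definable map that is the identity on $\VV$ and $0$ elsewhere. Since $\theta = \theta \circ \pi$, we can take $\varphi(\ux,\uy)$ to be $\exists \uz : \chi(\uz,\uy) \wedge \bigwedge_i x_i = \pi(t_i(\uz,\uy))$.
\end{proof}

\section{Characterization of Existentially Closed Models} \label{sec_char}

\subsection{The characterization}

\begin{definition}
A $C$-module $A$ is \textbf{$C$-image-complete} if $f^c A = f^{c+1} A$ for all $f \in \Pp$ with $c = C(f) < \infty$.
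\end{definition}

\begin{definition} \label{def_system}
A \textbf{$C$-sequence-system} over a $C$-module $A$ is a conjunction
\[
S(\ux) = \bigwedge\nolimits_{k=1}^n \xi_k x_k = u_k \qquad (\xi_k \in R,\ u_k \in A)
\]
in which each equation is of one of two kinds:
\begin{enumerate}[(S1)]
\item $\xi_k = 0$ and $u_k = 0$. This kind is allowed only if $C$ is transcendental.
\item $\xi_k = f^q$ for some $f \in \Pp$ and some integer $0 < q \leq C(f)$. If $C(f) < \infty$, we also require $f^{C(f)-q}u_k = 0$.
\end{enumerate}
Let $d_k = \dim R/(\xi_k)$, which is $\infty$ in case (S1) and $\deg(\xi_k)$ in case (S2). A formula $\psi(\vec x)$ is \textbf{bounded} by $S$ if its variables are among the \textbf{placeholders}
\[
\vec x = (x_k^i : 1 \leq k \leq n,\ 0 \leq i < d_k).
\]
We write $\psi_\theta(\ux)$ for the result of substituting $\theta^i(x_k)$ for $x^i_k$. Likewise, for an $n$-tuple $\ub$ in a module, we put $\vec b = (X^i b_k : 1 \leq k \leq n,\ 0 \leq i < d_k)$.
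\end{definition}

\noindent In \cite{Chi25a}, the variables of kind (S1) are called $\ux_{\mathrm{li}}$, and their trivial equations are left out. Those of kind (S2) are called $\ux_{\mathrm{ld}}$.

\begin{theorem} \label{thm_main}
A model $(\mm,\theta)$ of $T^C_\theta$ is existentially closed if and only if:
\begin{enumerate}[(i)]
\item $\VV$ is $C$-image-complete;
\item $(\mm,\theta) \models \exists \ux \in \VV : \psi_\theta(\ux) \wedge S(\ux)$ for every $C$-sequence-system $S$ over $\VV$ and every large $L(M)$-formula $\psi(\vec x)$ bounded by $S$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section \ref{sec_proof}. Theorems A and B of \cite{Chi25a} are the following special cases.

\begin{corollary}
Let $(\mm,\theta) \models T^C_\theta$.
\begin{enumerate}[(i)]
\item Suppose that $C(f) = 0$ for all $f$. Then $(\mm,\theta)$ is existentially closed if and only if every non-zero polynomial acts bijectively on $\VV$ and $\psi(\ux, \theta(\ux), \theta^2(\ux), \dots)$ has a solution in $\VV$ for every large $L(M)$-formula $\psi$.
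\item Suppose that $\mu_C = f$ is irreducible of degree $d$. Then $(\mm,\theta)$ is existentially closed if and only if $\psi(\ux, \dots, \theta^{d-1}(\ux))$ has a solution in $\VV$ for every large $L(M)$-formula $\psi$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), only equations of kind (S1) occur. Each $f \in \Pp$ acts injectively by (C2), and image-completeness says that it acts surjectively. In (ii), the only equations are $fx_k = 0$, which always hold. Image-completeness is automatic, since $f$ acts as zero and every other element of $\Pp$ acts invertibly.
\end{proof}

\subsection{First-order axiomatization}

\begin{definition}
The theory $T$ satisfies \textbf{(H4)} if for each $L$-formula $\psi(\ux;\uw)$ there is an $L$-formula $\sigma_\psi(\uw)$ that defines $\{\ud : \psi(\ux;\ud) \text{ is large}\}$ in every model of $T$.
\end{definition}

\begin{theorem} \label{thm_companion}
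If $T$ satisfies \textup{(H4)}, then $T^C_\theta$ has a model companion. It is axiomatized by $T^C_\theta$, by $C$-image-completeness, and by the sentences
\[
\forall \uw\ \forall \uy \in \VV : \big(\sigma_\psi(\uw) \wedge \delta(\uy)\big) \rightarrow \exists \ux \in \VV : \psi_\theta(\ux;\uw) \wedge \bigwedge\nolimits_{k=1}^n \xi_k x_k = y_k.
\]
Here $\xi_1, \dots, \xi_n$ are as in Definition \ref{def_system}, $\delta$ is the conjunction of the equations that this definition imposes on the right-hand sides, and $\psi(\vec x;\uw)$ is any $L$-formula in the corresponding placeholders.
\end{theorem}
\begin{proof}
By Theorem \ref{thm_main}, these axioms define the class of existentially closed models of $T^C_\theta$. Moreover, $T^C_\theta$ is inductive: chains of models of $T$ are elementary, and linearity, (C1), and (C2) pass to unions. If the existentially closed models of an inductive theory form an elementary class, then the theory of that class is its model companion \cite[Section 8.3]{Hod93}.
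\end{proof}

\section{Proof of the Characterization} \label{sec_proof}

\subsection{Presentations}

Let $S = \bigwedge_{k=1}^n \xi_k x_k = u_k$ be a $C$-sequence-system over a $C$-module $A$. Adjoin a solution freely by setting
\[
A_S = (A \oplus Re_1 \oplus \dots \oplus Re_n) \big/ \textstyle\sum_k R(\xi_k e_k - u_k),
\]
and write $e_k$ also for the class of $e_k$. The module $A$ embeds into $A_S$. Indeed, if $\sum_k r_k(\xi_k e_k - u_k)$ lies in $A$, then for each $k$ either $r_k = 0$ or $\xi_k = 0 = u_k$, so the sum is zero. Two properties are immediate from the presentation.
\begin{enumerate}[(P1)]
\item $A_S/A \cong \bigoplus_k R/(\xi_k)$, where $e_k$ generates the $k$-th summand. Hence $\vec e$ is a $K$-basis of $A_S$ over $A$.
\item If $\ub$ solves $S$ in a module $B \supseteq A$, then there is a homomorphism $A_S \to B$ that fixes $A$ pointwise and sends each $e_k$ to $b_k$.
\end{enumerate}

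\begin{lemma} \label{lem_key}
Let $A \subseteq B$ be $C$-modules. If $A$ is $C$-image-complete and $B/A$ is finitely generated, then $B$ is isomorphic over $A$ to $A_S$ for some $C$-sequence-system $S$ over $A$.
\end{lemma}
\begin{proof}
By Fact \ref{fact_structure}, there are $b_1, \dots, b_n \in B$ with $B/A = \bigoplus_k R(b_k + A)$, where the annihilator of $b_k + A$ is $(\xi_k)$, and $\xi_k$ is $0$ or a positive power of an element of $\Pp$. If some $\xi_k$ is $0$, then $\mu_C = 0$ by (C1), so $C$ is transcendental.

Suppose that $\xi_k = f^q$ with $c = C(f) < \infty$. As $f^q b_k \in A$, we have
\[
f^{c+q} b_k \in f^c A = f^{c+q} A.
\]
After subtracting an element of $A$ from $b_k$, we may therefore assume $f^{c+q} b_k = 0$. Then $f^c b_k = 0$ by (C2). In particular, $f^c$ kills $b_k + A$, so $q \leq c$, and $f^{c-q}(\xi_k b_k) = 0$.

Make this adjustment for all such $k$, and put $u_k = \xi_k b_k \in A$. Then $S = \bigwedge_k \xi_k x_k = u_k$ is a $C$-sequence-system with solution $\ub$. The homomorphism $A_S \to B$ from (P2) is the identity on $A$ and, by (P1), induces an isomorphism $A_S/A \to B/A$. So it is an isomorphism.
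\end{proof}

\subsection{Proof of ``$\Leftarrow$''}

Assume that $(\mm,\theta) \models T^C_\theta$ satisfies (i) and (ii) of Theorem \ref{thm_main}, and let $(\mm',\theta') \models T^C_\theta$ be an extension. By Lemma \ref{lem_unnest}, it suffices to take an $L(M)$-formula $\varphi$ and a tuple $\ua \in \VV'$ with $\mm' \models \varphi(\ua, X\ua)$, and to find such a tuple in $\VV$.

By (i) and Lemma \ref{lem_key}, we can identify the submodule $\VV + \sum_j Ra_j$ of $\VV'$ with $\VV_S$ for some $C$-sequence-system $S$ over $\VV$. By (P1), we can write
\[
(\ua, X\ua) = \ut(\vec e\,),
\]
where each entry of $\ut(\vec x)$ is a $K$-linear combination of placeholders plus a constant from $\VV$. The $L(M)$-formula $\psi(\vec x) := \varphi(\ut(\vec x))$ is bounded by $S$. It is large, because $\vec e$ realizes it in $\mm' \succ \mm$ and is linearly independent over $\VV$.

By (ii), $S$ has a solution $\ub \in \VV$ with $\mm \models \varphi(\ut(\vec b\,))$. Let $h \colon \VV_S \to \VV$ be the homomorphism that (P2) attaches to $\ub$. It is $R$-linear, fixes $\VV$, and sends $\vec e$ to $\vec b$. Therefore
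\[
(h(\ua), Xh(\ua)) = h(\ut(\vec e\,)) = \ut(\vec b\,),
\]
and so $\mm \models \varphi(h(\ua), Xh(\ua))$. \qed

\subsection{Proof of ``$\Rightarrow$''}

We first solve the required equations in $C$-modules, and then place these modules inside models of $T^C_\theta$.

\begin{lemma} \label{lem_presented}
If $S$ is a $C$-sequence-system over a $C$-module $A$, then $A_S$ is a $C$-module.
\end{lemma}
\begin{proof}
If $\xi_k = f^q$ and $C(f) < \infty$, then $f^{C(f)} e_k = f^{C(f)-q} u_k = 0$ by (S2). In the algebraic case this applies to every $k$, so $\mu_C$ kills $A$ and all the $e_k$. This gives (C1).

For (C2), let $c = C(f) < \infty$ and $f^{c+1}z = 0$. The polynomial $f$ acts injectively on $R/(\xi_k)$ unless $\xi_k$ is a power of $f$. So by (P1) we have $z = a + w$, where $a \in A$ and $w$ is an $R$-linear combination of those $e_k$ for which $\xi_k$ is a power of $f$. We have just seen that $f^c w = 0$. Hence $f^{c+1}a = 0$, so $f^c a = 0$, and $f^c z = 0$.
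\end{proof}

\begin{lemma} \label{lem_local}
If $c = C(f) < \infty$, then every $C$-module $A$ embeds into a $C$-module $B$ with $f^c B = f^{c+1} B$.
\end{lemma}
\begin{proof}
Take $B = A[1/f] \oplus A/f^c A$, so that $f^c B = A[1/f] = f^{c+1}B$. An element of the kernel of the natural map $A \to B$ has the form $f^c a$ and is killed by a power of $f$. Then $a$ is also killed by a power of $f$, so $f^c a = 0$ by (C2). Thus the map is injective.

Both summands inherit (C1). For (C2), let $g \in \Pp$ with $s = C(g) < \infty$. If $g^{s+1}$ kills $a/f^j$, then $g^{s+1}f^m a = 0$ for some $m$. Hence $g^s f^m a = 0$, and $g^s$ kills $a/f^j$. On $A/f^c A$, the polynomial $g^s$ acts as zero if $g = f$, and $g$ acts invertibly otherwise, by Bézout's identity.
\end{proof}

\begin{lemma} \label{lem_realize}
Let $(\mm,\theta) \models T^C_\theta$, let $B \supseteq \VV$ be a $C$-module, and let $\ua \in B$ be linearly independent over $\VV$. Let $\psi(\ux)$ be a large $L(M)$-formula with $|\ux| = |\ua|$. Then there are an extension $(\mm',\theta') \models T^C_\theta$ of $(\mm,\theta)$ and a module embedding $\iota \colon B \to \VV'$ over $\VV$ with $\mm' \models \psi(\iota(\ua))$.
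\end{lemma}
\begin{proof}
Choose $\mm' \succ \mm$ with a realization $\ua' \in \VV'$ of $\psi$ that is linearly independent over $\VV$, and such that $\kappa = \dim \VV'$ is infinite and greater than $\dim B$. Let $B^{(\kappa)}$ be the direct sum of $\kappa$ copies of $B$, and identify $B$ with one of them. This is a $C$-module of dimension $\kappa$, as $B \neq 0$.

The span of $\VV$ and $\ua$ has codimension $\kappa$ in $B^{(\kappa)}$, and the span of $\VV$ and $\ua'$ has codimension $\kappa$ in $\VV'$. So there is a $K$-linear bijection $\iota \colon B^{(\kappa)} \to \VV'$ that fixes $\VV$ pointwise and sends $\ua$ to $\ua'$. Define $\theta'(v) = \iota(X\iota^{-1}(v))$ on $\VV'$, and let $\theta'$ be $0$ elsewhere. Then $\theta'$ extends $\theta$, and $\iota$ is an isomorphism of modules, so $(\mm',\theta') \models T^C_\theta$.
\end{proof}

\begin{proof}[Proof of ``$\Rightarrow$'' in Theorem \ref{thm_main}]
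Let $(\mm,\theta)$ be existentially closed.

For (i), let $c = C(f) < \infty$ and $v \in \VV$. By Lemma \ref{lem_local}, the equation $f^{c+1}x = f^c v$ has a solution in some $C$-module $B \supseteq \VV$. By Lemma \ref{lem_realize}, applied with the empty tuple and a true sentence, it has a solution in a model of $T^C_\theta$ extending $(\mm,\theta)$. Hence it has one in $\VV$. Thus $f^c\VV = f^{c+1}\VV$.

For (ii), let $S$ and $\psi$ be given. By Lemma \ref{lem_presented} and (P1), we can apply Lemma \ref{lem_realize} to $B = \VV_S$ and the finitely many entries of $\vec e$ whose placeholders occur in $\psi$. In the resulting extension, $(\iota(e_1), \dots, \iota(e_n))$ satisfies $\psi_\theta(\ux) \wedge S(\ux)$. This formula is existential modulo $T_\theta$, so it has a solution in $\VV$.
\end{proof}

\begin{thebibliography}{Chi26b}

\bibitem[AS26]{AS26}
Diego Alba Alonso and Javier Sánchez González.
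\newblock $k[x]$-modules and core-nilpotent endomorphisms.
\newblock arXiv:2604.26712, 2026.

\bibitem[Chi25a]{Chi25a}
Leon Chini.
\newblock Model theory of generic vector space endomorphisms.
\newblock arXiv:2502.13667, 2025.

\bibitem[Chi25b]{Chi25b}
Leon Chini.
\newblock Model theory of generic vector space endomorphisms II.
\newblock arXiv:2512.18327, 2025.

\bibitem[Chi26a]{Chi26a}
Leon Chini.
\newblock Model theory of generic vector space endomorphisms III: Reducts.
\newblock arXiv:2607.17014, 2026.

\bibitem[Chi26b]{Chi26b}
Leon Chini.
\newblock Model theory of generic vector space endomorphisms IV: Preservation of NATP.
\newblock arXiv:2607.19564, 2026.

\bibitem[Chi26c]{Chi26c}
Leon Chini.
\newblock Model theory of generic vector space endomorphisms V: The o-minimal case.
\newblock arXiv:2609.20184, 2026.

\bibitem[d'E21]{dEl21}
Christian d'Elbée.
\newblock Generic expansions by a reduct.
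\newblock {\em Journal of Mathematical Logic}, 21, 2021. arXiv:1810.11722.

\bibitem[d'E25]{dEl25}
Christian d'Elbée.
\newblock Generic multiplicative endomorphism of a field.
\newblock {\em Annals of Pure and Applied Logic}, 176, 2025. arXiv:2212.02115.

\bibitem[Hod93]{Hod93}
Wilfrid Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[Jac85]{Jac85}
Nathan Jacobson.
\newblock {\em Basic Algebra I}.
\newblock W. H. Freeman, second edition, 1985.

\bibitem[Kap54]{Kap54}
Irving Kaplansky.
\newblock {\em Infinite Abelian Groups}.
\newblock University of Michigan Press, 1954.

\end{thebibliography}

\end{document}
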